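\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,parskip,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\set}{\lbrace}{\rbrace}
\DeclareMathOperator{\child}{child}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\live}[2]{#1\langle #2\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
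\renewcommand{\emptyset}{\varnothing}

\title{How hard to colour are hypergraphs\\with the smallest Hall ratio?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-uniform hypergraph with at least one edge has Hall ratio at least $k/(k-1)$. Bitonti, Illingworth, Noohi, and Tan showed that, for $k\geq3$, hypergraphs attaining this minimum can have arbitrarily large fractional chromatic number. We determine the growth rate for every $k\geq4$: on $n$ vertices, the largest possible chromatic number and fractional chromatic number are both $\Theta(\log n/\log\log n)$. If the Hall ratio may exceed its minimum by any fixed amount, then both become $\Theta(\log n)$. For $k=3$ the upper bound $\cO(\log n/\log\log n)$ still holds, and we give a lower bound of $\Omega(\sqrt{\log n/\log\log n})$.
\end{abstract}

\section{Introduction}

The \emph{Hall ratio} of a hypergraph $H$ is
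\[
  \rho(H)\coloneqq\max\set[\Big]{\tfrac{\abs{X}}{\alpha(H[X])}\colon\emptyset\neq X\subseteq V(H)},
\]
where $\alpha$ denotes the independence number. Replacing subsets by weightings gives the \emph{fractional chromatic number}. By linear programming duality,
\begin{equation}\label{eq:dual}
  \chi_f(H)=\max_{w}\frac{w(V(H))}{\max\set{w(I)\colon I\text{ independent in }H}},
\end{equation}
where $w$ ranges over the non-zero functions $V(H)\to[0,\infty)$. Removing largest independent sets one after another colours an $n$-vertex hypergraph with at most $\rho(H)\log n+1$ colours, so
\begin{equation}\label{eq:greedy}
  \rho(H)\leq\chi_f(H)\leq\chi(H)\leq\rho(H)\log n+1.
\end{equation}
How much of this logarithmic gap can really occur?

For graphs, Dvo\v{r}\'{a}k, Ossona de Mendez, and Wu~\cite{DOW20} found examples with Hall ratio at most $18$ and $\chi_f=\Omega(\log\log n)$, and they asked how quickly $\chi_f/\rho$ can grow with $n$. Steiner~\cite{S25} showed that the answer is $(\log n)^{1-o(1)}$, using graphs with Hall ratio $\cO((\log\log n)^2)$. Davies, Hatzel, and Yepremyan~\cite{DHY26} brought the Hall ratio down to $2+\eps$, and remark that their graphs have $\chi_f\geq(\log\log n)^{\Omega(\eps)}$. At Hall ratio $2$ the gap disappears, because such graphs are bipartite.

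A single edge forces the Hall ratio of a $k$-uniform hypergraph to be at least $k/(k-1)$. Ne\v{s}et\v{r}il, R\"{o}dl, and Sales~\cite[Problem~6.2]{NRS24} asked whether hypergraphs attaining this minimum have bounded chromatic number. Bitonti, Illingworth, Noohi, and Tan~\cite{BINT26} proved that, for every $k\geq3$, even their fractional chromatic number is unbounded. The hypergraphs they construct have chromatic number $\cO(\log\log n)$, which is exponentially far from the upper bound in~\eqref{eq:greedy}. So the quantitative form of the problem remained open.

\begin{question}\label{q:main}
How large can $\chi(H)$ and $\chi_f(H)$ be for an $n$-vertex $k$-uniform hypergraph $H$ with Hall ratio $k/(k-1)$?
\end{question}

Our main result answers this up to a constant factor for every $k\geq4$.

\begin{theorem}\label{thm:main}
Let $k\geq4$. Among $n$-vertex $k$-uniform hypergraphs with Hall ratio $k/(k-1)$, the largest chromatic number and the largest fractional chromatic number are both
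\[
  \Theta\Bigl(\frac{\log n}{\log\log n}\Bigr).
\]
\end{theorem}

This follows from the next two theorems, which also cover $k=3$.

\begin{theorem}\label{thm:lower}
For every $k\geq3$ and all large $n$, there is an $n$-vertex $k$-uniform hypergraph $H$ with $\rho(H)=k/(k-1)$ and
\[
  \chi_f(H)\geq
  \begin{dcases}
    \Bigl(\frac1{14}-o(1)\Bigr)\frac{\log n}{\log\log n}&\text{if }k\geq4,\\
    \frac12\sqrt{\frac{\log n}{\log\log n}}&\text{if }k=3.
  \end{dcases}
\]
\end{theorem}

\begin{theorem}\label{thm:upper}
For every $k\geq3$, every $n$-vertex $k$-uniform hypergraph $H$ with $\rho(H)\leq k/(k-1)$ satisfies
\[
  \textup{(a)}\quad\chi_f(H)\leq(1+o(1))\frac{\log n}{\log\log n},
  \qquad\qquad
  \textup{(b)}\quad\chi(H)=\cO\Bigl(\frac{\log n}{\log\log n}\Bigr).
\]
\end{theorem}

The saving of $\log\log n$ over~\eqref{eq:greedy} is special to the minimum Hall ratio. Thus the threshold behaviour of graphs does persist at higher uniformities, in a weaker form.

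\begin{theorem}\label{thm:above}
For every $k\geq4$ and $\eps>0$ there is $c>0$ such that, for all large $n$, some $n$-vertex $k$-uniform hypergraph $H$ has $\rho(H)\leq k/(k-1)+\eps$ and $\chi_f(H)\geq c\log n$.
\end{theorem}

Table~\ref{tab:summary} collects these results. We do not settle Question~\ref{q:main} for $k=3$, where our lower bound is only the square root of our upper bound.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}llcc@{}}
\toprule
\textbf{Uniformity}&\textbf{Hall ratio}&\textbf{Lower bound}&\textbf{Upper bound}\\
\midrule
$k=2$&minimum&$1$&$1$\\
$k=3$&minimum&$\sqrt{\log n/\log\log n}$ $^*$&$\log n/\log\log n$ $^*$\\
$k\geq4$&minimum&$\log n/\log\log n$ $^*$&$\log n/\log\log n$ $^*$\\
$k\geq4$&minimum${}+\eps$&$\log n$ $^*$&$\log n$\\
\bottomrule
\end{tabular}
\caption{The order of the largest $\chi_f$, and of the largest $\chi$, on $n$ vertices. Starred entries are proved here.}
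\label{tab:summary}
\end{table}

For the lower bound we use the construction of~\cite{BINT26}, which hangs a hypergraph on a rooted tree of height $d$. There, the hypergraph on each set of siblings is required to have girth exponential in $d$. We show that a density condition on sets of at most $(k-1)d$ siblings is enough. For $k\geq4$ this condition permits cycles of bounded length, so it can be met when each vertex has only $d^{\cO(1)}$ children.

The upper bounds use just one consequence of the hypothesis on the Hall ratio: for every matching, some independent set contains all but one vertex of each of its edges. Since no edge is an exception, a single independent set can serve many matchings of very different sizes at once. This quickly bounds $\chi_f$. To bound $\chi$ we combine it with hypergraph containers.

Section~\ref{sec:hyp} contains preliminaries and the short proof of Theorem~\ref{thm:upper}(a). Section~\ref{sec:hung} deduces Theorem~\ref{thm:lower} from a lemma on the Hall ratio, which is proved in Section~\ref{sec:Hall}. Theorem~\ref{thm:upper}(b) is proved in Section~\ref{sec:chi} and Theorem~\ref{thm:above} in Section~\ref{sec:above}.

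\section{Hypergraphs}\label{sec:hyp}

Logarithms are natural, and $k$ is fixed in all asymptotic statements. For a set $\cF$ of edges, $V(\cF)$ is their union. We write $H-Y$ for $H[V(H)\setminus Y]$. A \emph{matching} is a set of pairwise disjoint edges. A \emph{transversal} is a set of vertices meeting every edge, and $\tau$ denotes the least size of a transversal. Transversals are the complements of independent sets, so a $k$-uniform hypergraph $H$ satisfies
\begin{equation}\label{eq:tau}
  \rho(H)\leq\frac{k}{k-1}\quad\Longleftrightarrow\quad\tau(H[X])\leq\frac{\abs{X}}{k}\ \text{ for all }X\subseteq V(H).
\end{equation}
Adding isolated vertices changes neither $\rho$ nor $\chi_f$, so in Theorems~\ref{thm:lower} and~\ref{thm:above} it is enough to use at most $n$ vertices.

\begin{lemma}\label{lem:matching}
Let $M$ be a matching in a $k$-uniform hypergraph $H$ with $\rho(H)\leq k/(k-1)$. Then $H$ has an independent set containing exactly $k-1$ vertices of every edge of $M$.
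\end{lemma}

\begin{proof}
The set $V(M)$ has size $k\abs{M}$, so it contains an independent set of size at least $(k-1)\abs{M}$. That set has at most $k-1$ vertices in each edge of $M$, and hence exactly $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Let $w$ be a weighting in which every independent set, and so every vertex, has weight at most $1$. By~\eqref{eq:dual} it suffices to bound $w(V(H))$. Put $R\coloneqq\log n/(\log\log n)^2$ and $J\coloneqq\lceil\log n/\log R\rceil$. For $0\leq j<J$, let
\[
  W_j\coloneqq\set{v\colon R^{-j-1}<w(v)\leq R^{-j}}
\]
and let $M_j$ be a maximal matching in $H[W_j]$. The vertices in no $W_j$ have total weight at most $nR^{-J}\leq1$. Each $W_j\setminus V(M_j)$ is independent, so it has weight at most $1$.

Apply Lemma~\ref{lem:matching} to the matching $M\coloneqq\bigcup_jM_j$ to obtain an independent set $I$. The weights within an edge $e\in M$ differ by a factor of at most $R$, so $w(e)\leq(R+1)\,w(e\cap I)$. Summing over $e$ gives $w(V(M))\leq R+1$. Altogether,
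\[
  w(V(H))\leq J+R+2=(1+o(1))\frac{\log n}{\log\log n}.\qedhere
\]
\end{proof}

Our constructions need hypergraphs whose small sets span few edges. In a multi-hypergraph, call a non-empty set $S$ of vertices \emph{$\beta$-dense} if it contains more than $(\abs{S}-1)/\beta$ edges, counted with multiplicity. The multi-hypergraph is \emph{$(\beta,s)$-sparse} if it has no $\beta$-dense set of size at most $s$. For example, a graph is $(1,s)$-sparse exactly when its girth exceeds $s$. The next two lemmas are routine uses of the first moment and deletion methods.

\begin{lemma}\label{lem:count}
Let $1\leq\beta\leq k-2$ and $s\geq1$. Form a random $(k-1)$-uniform multi-hypergraph on $N$ vertices by retaining the edges of a fixed one independently, in such a way that every $(k-1)$-set has expected multiplicity at most $\Delta/N^{k-2}$. Put
\[
  z\coloneqq ke^k\Delta\,(s/N)^{k-2-\beta}.
\]
Then the expected number of $\beta$-dense sets of size at most $s$ is at most $3kN\sum_{1\leq m\leq s}z^m$. If $\beta=1$, then it is at most $\sum_{1\leq m\leq s}z^m$.
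\end{lemma}

\begin{proof}
Fix a positive integer $a\leq\min\set{s,N}$ and let $m\coloneqq\lfloor(a-1)/\beta\rfloor+1$. Then $a-1<\beta m$ and $m\leq a\leq km$. A given $a$-set is $\beta$-dense if and only if it contains at least $m$ edges. Its expected number of edges is some $\mu\leq a^{k-1}\Delta/N^{k-2}$, so it is $\beta$-dense with probability at most
\[
  \mu^m/m!\leq(e\mu/m)^m\leq\bigl(ek\Delta(a/N)^{k-2}\bigr)^m.
\]
The number of $a$-sets is at most $(eN/a)^a\leq3N(eN/a)^{\beta m}$. Hence the expected number of $\beta$-dense $a$-sets is at most $3Nz^m$. Each $m$ arises from at most $k$ values of $a$, which gives the first bound. If $\beta=1$, then $m=a$, and neither the factor $3N$ nor the factor $k$ is needed.
\end{proof}

From now on we write
\[
  \beta_k\coloneqq\tfrac{2k}{3}-1.
\]
Note that $k-2-\beta_k=(k-3)/3$. This is positive only when $k\geq4$, which is why Theorem~\ref{thm:lower} has two cases.

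\begin{lemma}\label{lem:blocks}
Let $k\geq3$, let $d$ be sufficiently large, and put $\eps\coloneqq1/(d\log d)$. Let $N\coloneqq d^{14}$ if $k\geq4$ and $N\coloneqq d^{7d}$ if $k=3$. For some $b$ with $N/2\leq b\leq N$, there are $(k-1)$-uniform hypergraphs $G_0,\dots,G_{d-1}$ on $[b]$ such that $\alpha(G_i)\leq\eps b$ for every $i$ and their union, taken with multiplicity, is $(\beta_k,(k-1)d)$-sparse.
\end{lemma}

\begin{proof}
Let $r\coloneqq k-1$, $D\coloneqq(2r/\eps)^r$, and $p\coloneqq D/N^{r-1}<1$. Take $d$ independent random $r$-uniform hypergraphs on $[N]$, each with edge probability $p$.

A set of $\lceil\eps N/2\rceil$ vertices has at least $(\eps N/(2r))^r=N/p$ subsets of size $r$. It is therefore independent in a given one of the hypergraphs with probability at most $e^{-N}$. Since $d2^Ne^{-N}=o(1)$, with high probability all $d$ hypergraphs have independence number less than $\eps N/2$.

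Apply Lemma~\ref{lem:count} to their union, with $\beta=\beta_k$, $s=rd$, and $\Delta=dD=d^{k+o(1)}$. If $k\geq4$, then
\[
  z=d^{\,k-13(k-3)/3+o(1)}\leq d^{-1/3+o(1)}.
\]
If $k=3$, then $\beta_k=1$ and $z=d^{3+o(1)}$, so $\sum_{m\leq2d}z^m=d^{6d+o(d)}$. In both cases the expected number of $\beta_k$-dense sets of size at most $s$ is $o(N)$, and with high probability there are at most $N/2$ of them. Fix an outcome with both properties and delete one vertex from each such set.
\end{proof}

\section{Hypergraphs hung on small trees}\label{sec:hung}

We first recall the construction of Bitonti, Illingworth, Noohi, and Tan~\cite{BINT26}. Let $T$ be a rooted tree. Write $u\preceq v$ if $u$ lies on the path from the root to $v$, allowing $u=v$. Let $\child(v)$ be the set of children of $v$, and let $T_v\coloneqq\set{x\colon v\preceq x}$. The \emph{depth} of a vertex is its distance from the root, and the \emph{height} of $T$ is the largest depth.

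A $k$-uniform hypergraph $H$ on $V(T)$ is \emph{hung on $T$} if each edge has the form $\set{u}\cup B$, where $B\subseteq\child(v)$ and $u\preceq v$ for some vertex $v$. We call $u$ the \emph{top} of the edge and $B$ its \emph{base}. For a non-leaf $v$ and $u\preceq v$, let $H_{u,v}$ be the $(k-1)$-uniform hypergraph on $\child(v)$ formed by the bases in $\child(v)$ of the edges with top $u$. Let $H_v$ be the union, with multiplicity, of the $H_{u,v}$ over all $u\preceq v$.

The following lemma strengthens~\cite[Lemma~3.1]{BINT26}, in which each $H_v$ must have girth at least $d\cdot2^{d+1}$. Its proof is the subject of Section~\ref{sec:Hall}.

\begin{lemma}\label{lem:hung-Hall}
Let $k\geq3$ and let $H$ be a $k$-uniform hypergraph hung on a rooted tree of height $d\geq1$. If $H_v$ is $(\beta_k,(k-1)d)$-sparse for every non-leaf $v$, then $\rho(H)\leq k/(k-1)$.
\end{lemma}

The bound we need on $\chi_f$ is essentially~\cite[Lemma~3.2]{BINT26}. For completeness we give their argument in the language of weightings.

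\begin{lemma}\label{lem:hung-chif}
Let $H$ be hung on the complete $b$-ary tree of height $d$, and suppose that every $H_{u,v}$ has independence number at most $\eps b$. Then $\chi_f(H)\geq(d+1)/(1+\eps d)$.
\end{lemma}

\begin{proof}
Give each vertex of depth $j$ the weight $b^{-j}$, so that the total weight is $d+1$. Let $I$ be independent. If $u\in I$, then $I$ contains at most $\eps b$ children of each non-leaf $v\in T_u$. Summing over the levels below $u$ gives $w(I\cap T_u)\leq(1+\eps d)w(u)$. The $\preceq$-minimal elements of $I$ form an antichain, so their total weight is at most $1$. Hence $w(I)\leq1+\eps d$, and~\eqref{eq:dual} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For large $d$, take $\eps$, $N$, $b$, and $G_0,\dots,G_{d-1}$ from Lemma~\ref{lem:blocks}. Hang $H$ on the complete $b$-ary tree of height $d$ as follows. Identify each set $\child(v)$ with $[b]$, and let $H_{u,v}$ be $G_i$, where $i$ is the distance from $u$ to $v$.

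Every $H_v$ is contained in the union of the $G_i$, and $H$ has an edge. So $\rho(H)=k/(k-1)$ by Lemma~\ref{lem:hung-Hall}. Since $\eps d=o(1)$, Lemma~\ref{lem:hung-chif} gives $\chi_f(H)\geq(1-o(1))d$.

The tree has at most $2N^d$ vertices. Choose $d$ as large as possible subject to $2N^d\leq n$. For $k\geq4$ this gives $d=(1/14+o(1))\log n/\log\log n$. For $k=3$ it gives $d^2=(2/7+o(1))\log n/\log\log n$, which suffices as $2/7>1/4$.
\end{proof}

\section{The Hall ratio}\label{sec:Hall}

A non-empty set of edges is \emph{$\tau$-critical} if removing any one edge lowers $\tau$. It is \emph{connected} if it cannot be split into two non-empty vertex-disjoint parts. As in~\cite{BINT26}, we rely on a theorem of Stehl\'{i}k.

\begin{theorem}[Stehl\'{i}k~\cite{St06}]\label{thm:Stehlik}
If $\cF$ is connected and $\tau$-critical, then $\abs{\cF}\geq2\tau(\cF)-1$.
\end{theorem}

We also use two elementary facts.
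\begin{enumerate}
\item[(F1)] Every hypergraph $G$ contains vertex-disjoint connected $\tau$-critical sets $\cF_1,\dots,\cF_q$ with $\sum_i\tau(\cF_i)=\tau(G)$. To see this, take the components of an inclusion-minimal $\cF\subseteq E(G)$ with $\tau(\cF)=\tau(G)$.
\item[(F2)] If $\cF$ is $\tau$-critical, then each $v\in V(\cF)$ lies in a smallest transversal of $\cF$. To see this, pick $e\in\cF$ containing $v$ and add $v$ to a smallest transversal of $\cF\setminus\set{e}$.
\end{enumerate}

\subsection{Proof of Lemma~\ref{lem:hung-Hall}}

Let $H$ be hung on $T$ as in the lemma, and write $\beta\coloneqq\beta_k$. For $\cF\subseteq E(H)$, let $L(\cF)$ be the set of $\preceq$-maximal vertices of $V(\cF)$. We begin by adapting the leaf count of~\cite{BINT26} to our sparsity condition.

\begin{proposition}\label{prop:leaves}
Let $\cF\subseteq E(H)$ be non-empty, and suppose that its bases together cover at most $(k-1)d$ children of each vertex. Then
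\[
  \beta\abs{\cF}+1\leq\abs{L(\cF)}\leq\abs{V(\cF)}-\tau(\cF).
\]
\end{proposition}

\begin{proof}
The tops of the edges of $\cF$ form a transversal disjoint from $L(\cF)$. This gives the upper bound.

Let $T'$ be the union of the paths from the root to $V(\cF)$. Its set of leaves is $L(\cF)$. For a non-leaf $v$ of $T'$, let $c_v\geq1$ be its number of children in $T'$, and let $m_v$ be the number of edges of $\cF$ with base in $\child(v)$. Then $\beta m_v\leq c_v-1$. Indeed, this is trivial if $m_v=0$, and otherwise it follows by applying the sparsity of $H_v$ to the union of these bases. Summing over the non-leaves of $T'$ gives $\beta\abs{\cF}\leq\sum_v(c_v-1)=\abs{L(\cF)}-1$.
\end{proof}

Define the \emph{surplus} of $X\subseteq V(H)$ to be the integer
\[
  \sigma(X)\coloneqq\abs{X}-k\,\tau(H[X]).
\]
By~\eqref{eq:tau}, we must show that the surplus is never negative. For the induction we prove more: a set with no surplus has a small transversal that also meets the edges entering its subtree from outside.

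\begin{proposition}\label{prop:tight}
Let $x\in V(T)$ and let $X\subseteq T_x$ satisfy $\sigma(X)\leq0$. Then there is a set $S\subseteq X$ with $\abs{S}\leq\abs{X}/k$ that meets every $e\in E(H)$ with $\emptyset\neq e\cap T_x\subseteq X$.
\end{proposition}

Such an $S$ is a transversal of $H[X]$, so its existence forces $\sigma(X)=0$. Taking $x$ to be the root, we see that Proposition~\ref{prop:tight} implies Lemma~\ref{lem:hung-Hall}.

\begin{proof}
We use induction on $\abs{X}$, the case $X=\emptyset$ being trivial. By the remark above, all sets smaller than $X$ have non-negative surplus. Write $X_y\coloneqq X\cap T_y$.

Suppose first that some vertex $y$ has $\emptyset\neq X_y\neq X$ and $\sigma(X_y)=0$. Then $y\in T_x$. Induction applied to $y$ and $X_y$ gives a set $S_y$, which meets every edge of $H[X]$ that meets $X_y$. Hence $X'\coloneqq X\setminus X_y$ satisfies $\tau(H[X])\leq\abs{X_y}/k+\tau(H[X'])$, and so $\sigma(X')\leq\sigma(X)\leq0$. Induction applied to $x$ and $X'$ gives a set $S'$. Now let $\emptyset\neq e\cap T_x\subseteq X$. If $e$ meets $T_y$, then $e\cap T_y\subseteq X_y$ and $e$ meets $S_y$. Otherwise $e\cap T_x\subseteq X'$ and $e$ meets $S'$. So $S_y\cup S'$ is as required.

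We may therefore assume that $\sigma(X_y)\geq1$ whenever $\emptyset\neq X_y\neq X$. We claim that every vertex $v$ has at most $(k-1)d$ children in $X$. Let $y_1,\dots,y_c$ be the children $y$ of $v$ with $X_y\neq\emptyset$, where we may assume that $c\geq2$. Let $A\coloneqq\set{u\in X\colon u\preceq v}$, which has size at most $d$, and let $X^*\coloneqq X\setminus(A\cup X_{y_1}\cup\dots\cup X_{y_c})$. An edge of $H[X]$ that meets $X_{y_i}$ either lies inside $X_{y_i}$ or has its top in $A$. So $A$, together with transversals of $H[X^*]$ and of each $H[X_{y_i}]$, is a transversal of $H[X]$. It follows that
\[
  0\geq\sigma(X)\geq-(k-1)\abs{A}+\sigma(X^*)+\sum_{i=1}^c\sigma(X_{y_i})\geq c-(k-1)d,
\]
which proves the claim. Let $\cE$ be the set of all edges of $H$ whose base lies in $X$. By the claim, Proposition~\ref{prop:leaves} applies to every non-empty subset of $\cE$.

Apply (F1) to $H[X]$ to obtain $\cF_1,\dots,\cF_q\subseteq\cE$. Let $\cF$ be their union and put $\tau_i\coloneqq\tau(\cF_i)$. Each $\cF_i$ has at least $k\tau_i$ vertices. This is clear if $\tau_i=1$. If $\tau_i\geq2$, then Proposition~\ref{prop:leaves} and Theorem~\ref{thm:Stehlik} give
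\[
  \abs{V(\cF_i)}\geq\tau_i+\beta(2\tau_i-1)+1=k\tau_i+\tfrac13(k-3)(\tau_i-2)\geq k\tau_i.
\]
On the other hand, $\abs{X}\leq k\sum_i\tau_i$ because $\sigma(X)\leq0$. So the sets $V(\cF_i)$ partition $X$, and $\abs{V(\cF_i)}=k\tau_i$ for each $i$. In particular, $\abs{L(\cF_i)}\leq(k-1)\tau_i$ by Proposition~\ref{prop:leaves}.

It remains to choose transversals of the $\cF_i$ that also meet the other edges of $\cE$. Let $\cE'\subseteq\cE\setminus\cF$ be non-empty, let $J$ be the set of $i$ for which $V(\cF_i)$ meets $V(\cE')$, and put $\cG\coloneqq\cE'\cup\bigcup_{i\in J}\cF_i$. A vertex of $L(\cG)$ lies in the base of an edge of $\cG$. It therefore lies in $V(\cF_i)$, and hence in $L(\cF_i)$, for some $i\in J$. Proposition~\ref{prop:leaves} applied to $\cG$, together with Theorem~\ref{thm:Stehlik}, now yields
\[
  \beta\abs{\cE'}+1\leq\sum_{i\in J}\bigl(\abs{L(\cF_i)}-\beta\abs{\cF_i}\bigr)\leq\sum_{i\in J}\bigl((k-1)\tau_i-\beta(2\tau_i-1)\bigr)\leq\beta\abs{J},
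\]
where the last step uses $2\beta\geq k-1$. Thus $\abs{J}\geq\abs{\cE'}+1$.

Consider the family consisting of the edges in $\cE\setminus\cF$ and, if $x\in X$, the singleton $\set{x}$. By the previous paragraph and Hall's marriage theorem, we can assign distinct indices to its members so that the member with index $i$ meets $V(\cF_i)$. Using (F2), choose for each $i$ a transversal $S_i\subseteq V(\cF_i)$ of $\cF_i$ that has size $\tau_i$ and meets the member with index $i$, if there is one. Then $S\coloneqq\bigcup_iS_i$ has size $\abs{X}/k$, meets every edge of $\cE$, and contains $x$ if $x\in X$.

Finally, let $\emptyset\neq e\cap T_x\subseteq X$. Either the base of $e$ lies in $T_x$, in which case $e\in\cE$, or the base contains $x$, in which case $x\in X$. In both cases $S$ meets $e$.
\end{proof}

\section{The chromatic number}\label{sec:chi}

We say that a set $P$ of pairs of vertices \emph{covers} a set of edges if each of those edges contains a pair from $P$. The proof of Theorem~\ref{thm:upper}(b) rests on two lemmas. The first colours almost all vertices with $\cO(1)$ colours, in such a way that few pairs cover the monochromatic edges.

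\begin{lemma}\label{lem:almost}
Let $k\geq3$ and let $R$ be a sufficiently large integer. Let $H$ be a $k$-uniform hypergraph on $n\leq2^{2^R}$ vertices with $\rho(H)\leq k/(k-1)$. Then there is a set $Y$ of at most $n/(2R)$ vertices, and a colouring of $V(H)\setminus Y$ with $6k+4$ colours, such that the monochromatic edges of $H-Y$ are covered by at most $R^{21k+8}n$ pairs.
\end{lemma}

The second places these pairs inside the edges of a few matchings, where Lemma~\ref{lem:matching} can deal with them. For $Z\subseteq V(H)$, let $\live{P}{Z}$ denote the set of pairs in $P$ that are contained in some edge of $H-Z$.

\begin{lemma}\label{lem:pairs}
Let $H$ be a $k$-uniform hypergraph, $P$ a set of pairs, and $\lambda$ a positive integer. There is a set $Z$ of at most $\abs{P}/\lambda$ vertices, and there are $2k\lambda$ matchings in $H-Z$, such that every pair in $\live{P}{Z}$ is contained in an edge of one of the matchings.
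\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Let $n$ be large, and put
\[
  R\coloneqq\lfloor(\log n)^{1/(50k)}\rfloor,\qquad\lambda\coloneqq2R^{21k+9},\qquad q\coloneqq2k\lambda.
\]
Then $n\leq2^{2^R}$ and $q\leq\sqrt{\log n}$. Let $X_0\coloneqq V(H)$. Given a non-empty $X_s$, apply Lemma~\ref{lem:almost} to $H[X_s]$ to obtain a set $Y$, a colouring, and a set $P$ of pairs. Then apply Lemma~\ref{lem:pairs} to $H[X_s]-Y$ and $P$ to obtain a set $Z$ and matchings $M_{s,1},\dots,M_{s,q}$. Put $X_{s+1}\coloneqq Y\cup Z$ and $W_s\coloneqq X_s\setminus X_{s+1}$.

We have $\abs{X_{s+1}}\leq\abs{X_s}/R$, so the $W_s$ partition $V(H)$ into at most $\log n/\log R+1$ parts. The matchings $M_{s,j}$ lie in $H[W_s]$, and every monochromatic edge of $H[W_s]$ shares at least two vertices with an edge of one of them.

For each $j\in[q]$, the union $\bigcup_sM_{s,j}$ is a matching. Let $I_j$ be the independent set that Lemma~\ref{lem:matching} gives for it. Of any two vertices in an edge of this matching, at least one lies in $I_j$. So $I_1\cup\dots\cup I_q$ meets every monochromatic edge of every $H[W_s]$. Colour $I_1\cup\dots\cup I_q$ properly with $q$ new colours. Let all other vertices keep their colours, using a separate palette for each $W_s$. This colouring is proper, and so
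\[
  \chi(H)\leq\sqrt{\log n}+(6k+4)\Bigl(\frac{\log n}{\log R}+1\Bigr)=\cO\Bigl(\frac{\log n}{\log\log n}\Bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pairs}}

We use Haxell's extension of Hall's theorem.

\begin{theorem}[Haxell~\cite{H95}]\label{thm:Haxell}
Let $(\cA_\pi\colon\pi\in Q)$ be a finite collection of finite families of $k$-sets. Suppose that $\tau\bigl(\bigcup_{\pi\in Q'}\cA_\pi\bigr)>(2k-1)(\abs{Q'}-1)$ for every non-empty $Q'\subseteq Q$. Then one can choose pairwise disjoint sets $A_\pi\in\cA_\pi$, one for each $\pi\in Q$.
\end{theorem}

Choose $Z\subseteq V(H)$ to minimise $\lambda\abs{Z}+\abs{\live{P}{Z}}$. Comparison with the empty set gives $\abs{Z}\leq\abs{P}/\lambda$. Put $Q\coloneqq\live{P}{Z}$ and let $Q'\subseteq Q$. If a set $Z'$ meets every edge of $H-Z$ that contains a pair from $Q'$, then $\live{P}{Z\cup Z'}\subseteq Q\setminus Q'$. The choice of $Z$ therefore forces $\abs{Z'}\geq\abs{Q'}/\lambda$.

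Take $2k\lambda$ vertex-disjoint copies of $H-Z$. For $\pi\in Q$, let $\cA_\pi$ consist of all copies of the edges that contain $\pi$. By the previous paragraph, $\tau\bigl(\bigcup_{\pi\in Q'}\cA_\pi\bigr)\geq2k\abs{Q'}$ for every $Q'\subseteq Q$. So Theorem~\ref{thm:Haxell} applies. The chosen edges in each copy form a matching of $H-Z$, and these matchings are as required.\qed

\subsection{Proof of Lemma~\ref{lem:almost}}

The method of hypergraph containers is due to Balogh, Morris, and Samotij~\cite{BMS15} and to Saxton and Thomason~\cite{ST15}. We need the following version, which assumes nothing about degrees.

\begin{theorem}[Campos and Samotij~{\cite[Theorem~A]{CS24}}]\label{thm:containers}
Let $H$ be a $k$-uniform hypergraph on $n$ vertices and let $0<p\leq1/(8k^2)$. There is a family $\cS$ of subsets of $V(H)$, each of size at most $8k^2pn$, and a map $f\colon\cS\to2^{V(H)}$ with the following properties.
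\begin{itemize}
\item Every independent set of $H$ is contained in $f(S)$ for some $S\in\cS$.
\item For every $S\in\cS$ there is a family $\cG$ of sets of size at least $2$, with $\sum_{E\in\cG}p^{\abs{E}}\leq pn$, such that every edge of $H[f(S)]$ contains a member of $\cG$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:containers}
Let $t$ be sufficiently large in terms of $k$. Every $k$-uniform hypergraph $H$ on $n$ vertices has a family $\cK(t)$ of at most $\exp(n/(2t^2))$ sets of vertices such that every independent set lies in a member of $\cK(t)$ and, for each $K\in\cK(t)$, the edges of $H[K]$ are covered by at most $t^{3k}n$ pairs.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:containers} with $p=t^{-3}$ and let $\cK(t)$ be the image of $f$. With $\gamma\coloneqq8k^2t^{-3}$, we have $\abs{\cS}\leq(e/\gamma)^{\gamma n}\leq\exp(n/(2t^2))$. Each family $\cG$ has at most $p^{1-k}n\leq t^{3k}n$ members of size at most $k$, and we take one pair from each of these.
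\end{proof}

We use Lemma~\ref{lem:matching} to find containers that meet almost all of a prescribed set of pairs. Say that a matching $M$ \emph{settles} a set $C\subseteq V(H)$ for $(P,t)$ if at least one of the following holds:
\begin{enumerate}
\item[(S1)] some edge of $M$ has at least two vertices outside $C$;
\item[(S2)] at most $\abs{P}/t$ pairs in $\live{P}{V(M)}$ are disjoint from $C$.
\end{enumerate}
Both properties are preserved when $M$ is enlarged. The next proposition is the usual greedy hitting argument.

\begin{proposition}\label{prop:settle}
Let $P$ be a set of pairs, let $t>1$, and let $\cC$ be a family of at most $\exp(n/t^2)$ subsets of $V(H)$. Any matching of $H$ can be extended, by at most $n/t+1$ edges, to a matching that settles every member of $\cC$ for $(P,t)$.
\end{proposition}

\begin{proof}
Suppose that the current matching $M$ leaves some members of $\cC$ unsettled. Each of them is disjoint from more than $\abs{P}/t$ pairs in $\live{P}{V(M)}$. By averaging, one such pair is disjoint from at least a $1/t$ fraction of them. Add to $M$ an edge of $H-V(M)$ containing this pair, so that all of those sets satisfy (S1). If this step is carried out $j>n/t$ times, then the number of unsettled sets is at most $\exp(n/t^2-j/t)<1$.
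\end{proof}

Now let $H$, $R$, and $n$ be as in Lemma~\ref{lem:almost}. Implicit constants below depend only on $k$. Put
\[
  t_i\coloneqq R^{7\cdot2^i}\qquad\text{and}\qquad D_i\coloneqq t_i^{3k+1},
\]
so that $D_{i+1}=D_i^2$. Let $\ell\geq0$ be least with $D_\ell\geq n$. Since $n\leq2^{2^R}$, we have $\ell\leq R$. If $\ell=0$, then we can take $Y=\emptyset$, a constant colouring, and all pairs. So assume that $\ell\geq1$, and note that then $n>t_0$.

\paragraph{Sorting the edges by scale.}
A \emph{rooted edge} is an edge of $H$ with one distinguished vertex, its root. For each $0\leq i<\ell$, let $\cL_i$ be an inclusion-maximal family of rooted edges such that
\begin{itemize}
\item no pair of vertices lies in two members of $\cL_i$,
\item each vertex is the root of at most $D_i$ members, and
\item each vertex lies in at most $R^3D_i$ members.
\end{itemize}
Let $A_i$ be the set of vertices that are the root of exactly $D_i$ members. Let $B_i$ be the set of vertices lying in exactly $R^3D_i$ members, and let $B\coloneqq\bigcup_iB_i$. Let $P_i$ be the set of pairs contained in a member of $\cL_i$, and let $P_\ell$ be the set of all pairs. Since $\abs{\cL_i}\leq D_in$, we have $\abs{B_i}\leq kn/R^3$ for $i<\ell$, and $\abs{P_i}\leq k^2D_in$ for $i\leq\ell$. Finally, for $i<\ell$, let $Q_i$ be the set of pairs in $P_{i+1}$ that lie inside $A_i$. Then
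\begin{equation}\label{eq:Q}
  \abs{Q_i}\leq k^2t_i^{6k+2}n.
\end{equation}
We claim that
\begin{equation}\label{eq:cover}
  P_0\cup Q_0\cup\dots\cup Q_{\ell-1}\text{ covers the edges of }H-B.
\end{equation}
Indeed, let $e$ be such an edge, and let $j$ be least such that $e$ contains a pair from $P_j$. If $j=0$ we are done. Otherwise $e\subseteq A_{j-1}$, since if not we could root $e$ at a vertex outside $A_{j-1}$ and add it to $\cL_{j-1}$. So $e$ contains a pair from $Q_{j-1}$.

\paragraph{Choosing the colour classes.}
For $i<\ell$, let $\cC_i$ be the family of all intersections $K_i\cap\dots\cap K_{\ell-1}$ with $K_j\in\cK(t_j)$ for each $j$. By Corollary~\ref{cor:containers},
\[
  \abs{\cC_i}\leq\exp\Bigl(\sum_{j\geq i}\frac{n}{2t_j^2}\Bigr)\leq\exp(n/t_i^2).
\]
Starting from $Q_i^0\coloneqq Q_i$, we carry out rounds $r=1,\dots,6k+3$.

In round $r$, begin with the empty matching and apply Proposition~\ref{prop:settle} a total of $2\ell$ times. This gives a matching $M^r$ that, for every $i<\ell$, settles all members of $\cC_0$ for $(P_i,t_0)$ and all members of $\cC_i$ for $(Q_i^{r-1},t_i)$. Each application adds at most $2n/t_0$ edges, so
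\begin{equation}\label{eq:M}
  \abs{V(M^r)}\leq4kn/R^6.
\end{equation}
Let $I$ be the independent set that Lemma~\ref{lem:matching} gives for $M^r$. For each $j<\ell$, choose $K_j\in\cK(t_j)$ containing $I$, and put $C_i^r\coloneqq K_i\cap\dots\cap K_{\ell-1}$. Then
\[
  I\subseteq C_0^r\subseteq C_1^r\subseteq\dots\subseteq C_{\ell-1}^r.
\]
As they contain $I$, none of the sets $C_i^r$ satisfies (S1). Hence (S2) gives, for every $i<\ell$:
\begin{enumerate}
\item[(i)] at most $\abs{P_i}/t_0$ pairs in $\live{P_i}{V(M^r)}$ are disjoint from $C_0^r$;
\item[(ii)] at most $\abs{Q_i^{r-1}}/t_i$ pairs in $\live{Q_i^{r-1}}{V(M^r)}$ are disjoint from $C_i^r$.
\end{enumerate}
Let $Q_i^r$ be the set of pairs counted in (ii). This completes round $r$.

The colour classes will come from the sets $C_0^r$, whereas (ii) concerns the larger sets $C_i^r$. The key point is that these almost agree on $A_i$. Put $U_i^r\coloneqq(A_i\cap C_i^r)\setminus C_0^r$. Exactly $D_i\abs{U_i^r}$ members of $\cL_i$ have their root in $U_i^r$. We split them into three types, recalling that no two of them share a pair.
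\begin{itemize}
\item Those that meet $V(M^r)$. By~\eqref{eq:M}, there are at most $R^3D_i\abs{V(M^r)}\leq4kD_in/R^3$ of these.
\item Those that avoid $V(M^r)$ and have a non-root vertex outside $C_0^r$. That vertex and the root form a pair counted in (i), so there are at most $k^2D_in/t_0$ of these.
\item The rest. These lie inside $C_i^r\subseteq K_i$, so by Corollary~\ref{cor:containers} there are at most $t_i^{3k}n=D_in/t_i$ of them.
\end{itemize}
Dividing by $D_i$ gives $\abs{U_i^r}=\cO(n/R^3)$.

\paragraph{The colouring.}
By~\eqref{eq:Q} and (ii), we have $\abs{Q_i^{6k+3}}\leq k^2n/t_i$. Let $Y$ be the union of $B$, all the sets $V(M^r)$, all the sets $U_i^r$, and all the pairs in the sets $Q_i^{6k+3}$. Since $\ell\leq R$, the bounds above give $\abs{Y}=\cO(n/R^2)$. So $\abs{Y}\leq n/(2R)$ when $R$ is large.

Colour each vertex $v\notin Y$ with the least $r$ such that $v\in C_0^r$, and with $0$ if there is no such $r$. For each $r\geq1$, the edges that are monochromatic in colour $r$ lie in a single member of $\cK(t_0)$. They are therefore covered by at most $t_0^{3k}n$ pairs.

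Let $e$ be an edge of $H-Y$ that is monochromatic in colour $0$, and suppose that $e$ contains a pair $\pi\in Q_i$. For every $r$, both vertices of $\pi$ lie in $A_i$ and outside $C_0^r\cup U_i^r$, so $\pi$ is disjoint from $C_i^r$. Moreover, $\pi$ lies in the edge $e$ of $H-V(M^r)$. By induction on $r$ it follows that $\pi\in Q_i^{6k+3}$. But then $\pi\subseteq Y$, which is a contradiction. So, by~\eqref{eq:cover}, $e$ contains a pair from $P_0$.

In total, the monochromatic edges of $H-Y$ are covered by at most
\[
  (6k+3)t_0^{3k}n+k^2D_0n\leq R^{21k+8}n
\]
pairs. This completes the proof of Lemma~\ref{lem:almost}.\qed

\section{Hall ratios above the minimum}\label{sec:above}

To prove Theorem~\ref{thm:above} we replace the tree by a sequence of layers. Random constructions with layers of very different sizes, and the idea of discarding the layers that are much smaller than a given set, come from the work on graphs~\cite{DOW20,S25,DHY26}. As in~\cite{S25}, our layers grow geometrically. We also let the degree between two layers grow with their distance, which keeps the weight of every independent set bounded.

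\begin{proof}[Proof of Theorem~\ref{thm:above}]
Choose $0<\delta<1/2$ so small that $\gamma\coloneqq\delta+1/(k-2\delta)$ satisfies $1/(1-\gamma)\leq k/(k-1)+\eps$. Put $\beta\coloneqq k-2-\delta$, and let $b$ be an integer that is large in terms of $k$ and $\delta$. For each $d\geq1$ we construct a hypergraph $H$ with at most $2b^d$ vertices, $\chi_f(H)\geq d/6$, and $\rho(H)\leq1/(1-\gamma)$. This implies the theorem.

Take disjoint sets $V_1,\dots,V_d$ with $\abs{V_j}=b^j$, and give each vertex of $V_j$ the weight $b^{-j}$. For all $i<j$, all $u\in V_i$, and all $(k-1)$-sets $B\subseteq V_j$, include the edge $\set{u}\cup B$ independently with probability
\[
  p_{ij}\coloneqq\frac{2k^k\,2^{k(j-i)}}{\abs{V_i}\abs{V_j}^{k-2}}\leq1.
\]
As before, we call $u$ the top of this edge and $B$ its base.

We first bound the weight of independent sets. Let $i<j$, and let $A\subseteq V_i$ and $A'\subseteq V_j$ each contain at least a $2^{i-j}$ fraction of its layer. The expected number of edges with top in $A$ and base in $A'$ is at least $p_{ij}\abs{A}(\abs{A'}/k)^{k-1}\geq2\abs{V_j}$. So the probability that some such $A$ and $A'$ have no such edge is at most $\sum_{j\geq2}j(4/e^2)^{b^j}<1/2$. Suppose that this does not happen, and let $I$ be independent. Choose $i$ to maximise $w(I\cap V_i)$. Then $w(I\cap V_j)<2^{-\abs{i-j}}$ for every $j\neq i$, and so $w(I)\leq3$.

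Next we make small sets sparse. For $i<j$, let $G_{ij}$ be the multi-hypergraph on $V_j$ formed by the bases in $V_j$ of the edges with top in $V_i\cup\dots\cup V_{j-1}$. Apply Lemma~\ref{lem:count} to $G_{ij}$ with $\Delta=4k^k2^{k(j-i)}$ and $s=s_i\coloneqq2b^i/\delta$. For some constant $C$ depending only on $k$ and $\delta$, we have
\[
  z=C\,(2^kb^{-\delta})^{j-i}\leq\frac{2^{i-j}}{24k},
\]
as $b$ is large. So $G_{ij}$ has, in expectation, at most $6kz\abs{V_j}\leq2^{i-j}\abs{V_j}/4$ sets that are $\beta$-dense and have size at most $s_i$. Delete one vertex from each such set, for all $i<j$. The expected weight deleted is at most $d/4$, so with probability at least $1/2$ the weight deleted is at most $d/2$.

Fix an outcome in which both good events occur, and let $H$ be the hypergraph induced by the remaining vertices. Its total weight is at least $d/2$, so $\chi_f(H)\geq d/6$.

It remains to bound the Hall ratio. Let $X\subseteq V(H)$ be non-empty, and let $i$ be least with $\abs{V_1}+\dots+\abs{V_i}>\delta\abs{X}$. Then $\abs{X}\leq s_i$, and the set $X'\coloneqq X\setminus(V_1\cup\dots\cup V_{i-1})$ omits at most $\delta\abs{X}$ vertices of $X$. Let $\cF$ be a connected $\tau$-critical set of edges of $H[X']$. If $m\geq1$ of its edges have their base in $V_j$, then these bases cover at least $\beta m+1$ vertices, since otherwise their union would be a $\beta$-dense set of $G_{ij}$ from which no vertex was deleted. Also, the first layer met by $V(\cF)$ contains no base of $\cF$. Hence Theorem~\ref{thm:Stehlik} gives
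\[
  \abs{V(\cF)}\geq\beta\abs{\cF}+2\geq(k-2-\delta)(2\tau(\cF)-1)+2\geq(k-2\delta)\tau(\cF)+(k-4)(\tau(\cF)-1).
\]
Since $k\geq4$, it follows from (F1) that $\tau(H[X'])\leq\abs{X'}/(k-2\delta)$. Therefore $\tau(H[X])\leq\gamma\abs{X}$, and so $\rho(H)\leq1/(1-\gamma)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS15}
J.~Balogh, R.~Morris, and W.~Samotij.
Independent sets in hypergraphs.
\emph{Journal of the American Mathematical Society} 28 (2015), 669--709.

\bibitem{BINT26}
V.~Bitonti, F.~Illingworth, P.~Noohi, and J.~Tan.
Hypergraphs with the smallest Hall ratio are still hard to colour.
arXiv:2610.20562 (2026).

\bibitem{CS24}
M.~Campos and W.~Samotij.
Towards an optimal hypergraph container lemma.
arXiv:2408.06617 (2024).

\bibitem{DHY26}
J.~Davies, M.~Hatzel, and L.~Yepremyan.
Graphs with large fractional chromatic number and tiny Hall ratio.
arXiv:2612.18967 (2026).

\bibitem{DOW20}
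Z.~Dvo\v{r}\'{a}k, P.~Ossona de Mendez, and H.~Wu.
1-subdivisions, the fractional chromatic number and the Hall ratio.
\emph{Combinatorica} 40 (2020), 759--774.

\bibitem{H95}
P.~E.~Haxell.
A condition for matchability in hypergraphs.
\emph{Graphs and Combinatorics} 11 (1995), 245--248.

\bibitem{NRS24}
J.~Ne\v{s}et\v{r}il, V.~R\"{o}dl, and M.~Sales.
On Pisier type theorems.
\emph{Combinatorica} 44 (2024).

\bibitem{ST15}
D.~Saxton and A.~Thomason.
Hypergraph containers.
\emph{Inventiones Mathematicae} 201 (2015), 925--992.

\bibitem{St06}
M.~Stehl\'{i}k.
Minimal connected $\tau$-critical hypergraphs.
\emph{Graphs and Combinatorics} 22 (2006).
See also: Connected $\tau$-critical hypergraphs of minimal size, \emph{DMTCS Proceedings} AE (2005), doi:10.46298/dmtcs.3397.

\bibitem{S25}
R.~Steiner.
Fractional chromatic number vs.\ Hall ratio.
\emph{Combinatorica} 45 (2025), Article~37.

\end{thebibliography}
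\end{document}
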